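\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=20truemm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1:} \textsl{#2}\par\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}

\title{Uniqueness and Sharp Thresholds for Normalized Solutions of the $(2,q)$-Laplacian Between Mass-Critical Exponents}
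\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-\Delta u-\Delta_qu+\lambda u=\alpha|u|^{p-2}u$ in $\RN$ with prescribed mass $m$, where $q>2$ and $2(1+2/N)<p<q(1+2/N)$. Baldelli and Ikoma proved that the constrained energy has a minimizer exactly when $\alpha\ge\alpha_0(m)$. We show, for all dimensions and exponents, that this minimizer is unique up to translations and sign, and that no other positive solution has nonpositive energy. We also determine the set of $\alpha$ for which positive solutions exist, and we count them for large $\alpha$, and for every $\alpha$ if $N=1$. In particular, the Liouville assumption in the mountain pass theorem of Baldelli and Ikoma cannot be dropped when $N\ge5$ and $p>2^*$. The proofs rest on uniqueness and nondegeneracy at each fixed $\lambda\ge0$, and on the strict convexity of the logarithm of the action as a function of $\log\lambda$.
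\end{abstract}

{\small 2020 \textit{Mathematics Subject Classification:} 35J62, 35A02, 35B09, 35J20, 34B40}

\section{Introduction}

This paper is devoted to the positive solutions $(\lambda,u)$ of
\begin{equation}\label{eq}
-\Delta u-\Delta_qu+\lambda u=\alpha|u|^{p-2}u\quad\text{in }\RN
\end{equation}
which satisfy
\begin{equation}\label{mass}
\|u\|_2^2=m.
\end{equation}
Here $N\ge1$, $q>2$, $\alpha>0$ and $m>0$ are given, the frequency $\lambda\in\R$ is unknown, and
\begin{equation}\label{middle}
p_2:=2+\frac4N<p<q\Big(1+\frac2N\Big)=:p_q.
\end{equation}
Solutions are sought in $X:=\{u\in H^1(\RN): |\nabla u|\in L^q(\RN)\}$. They are the critical points of
\[
E_\alpha(u):=\frac12\|\nabla u\|_2^2+\frac1q\|\nabla u\|_q^q-\frac\alpha p\|u\|_p^p
\quad\text{on}\quad S_m:=\{u\in X:\|u\|_2^2=m\}.
\]

Exponents outside the interval \eqref{middle} were treated by Baldelli and Yang \cite{BY}, and global minimizers for a class of nonlinearities which includes intermediate powers were found by Ding, Ji and Pucci \cite{DJP}. The most complete study of \eqref{middle} is due to Baldelli and Ikoma \cite{BI}. Their main theorem on $e_\alpha(m):=\inf_{S_m}E_\alpha$ is the following.

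\begin{theorem}[{\cite[Theorem 1.1]{BI}}]\label{t:BI}
There is $\alpha_0(m)>0$ such that $e_\alpha(m)$ is attained if and only if $\alpha\ge\alpha_0(m)$. One has $e_\alpha(m)=0$ for $\alpha\le\alpha_0(m)$ and $e_\alpha(m)<0$ for $\alpha>\alpha_0(m)$. Every minimizer solves \eqref{eq} with some $\lambda>0$, and is either positive or negative.
\end{theorem}

Following Jeanjean and Lu \cite{JL}, they also found a local minimizer for $\alpha$ in a left neighbourhood $(\alpha_0',\alpha_0)$ of $\alpha_0(m)$. For $\alpha>\alpha_0'$ they obtained a second positive solution, with positive energy \cite[Theorem 1.5]{BI}, under the assumption
\begin{enumerate}[label={\rm(A)}]
\item equation \eqref{eq} with $\lambda=0$ has no nontrivial radial solution $u\in X$ with $\|u\|_2^2\le m$.
\end{enumerate}
They proved that (A) holds if $N\le4$ or $p\le2^*$, and that it may fail otherwise. Three questions remain after \cite{BI}: whether the minimizer is unique, how far below $\alpha_0(m)$ positive solutions persist, and whether the second solution exists without (A). We answer all three.

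\subsubsection*{Main Results}

Throughout, solutions are counted up to translations. Our first result completes Theorem \ref{t:BI} in its entire range.

\begin{theorem}\label{t:min}
Let $N\ge1$, $q>2$, $p_2<p<p_q$, $m>0$ and $\alpha\ge\alpha_0(m)$. Then \eqref{eq}--\eqref{mass} has exactly one positive solution with $E_\alpha(u)\le0$. In particular, the minimizer for $e_\alpha(m)$ is unique up to translations and sign. Its Lagrange multiplier is a strictly increasing $C^1$ function of $\alpha\in[\alpha_0(m),\infty)$.
\end{theorem}

Next we describe the remaining positive solutions.

\begin{theorem}\label{t:count}
Let $N\ge1$, $q>2$, $p_2<p<p_q$ and $m>0$. There are thresholds
\[
0<\alpha_*(m)<\alpha_0(m)\le\alpha^*(m)\le\infty,
\]
proportional to $m^{-p/(N+2)}$, such that the following hold for \eqref{eq}--\eqref{mass}.
\begin{enumerate}
\item A positive solution exists if and only if $\alpha\ge\alpha_*(m)$.
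\item A positive solution with positive energy exists if $\alpha_*(m)\le\alpha<\alpha^*(m)$, and does not exist if $\alpha>\alpha^*(m)$.
\item If $N\le4$ or $p\le2^*$, then $\alpha^*(m)=\infty$. There are at least two positive solutions for every $\alpha>\alpha_*(m)$, and exactly two for all large $\alpha$.
\item If $N\ge5$ and $p>2^*$, then $\alpha^*(m)<\infty$. For $\alpha>\alpha^*(m)$ the minimizer is the only positive solution.
\item If $N=1$, there is exactly one positive solution for $\alpha=\alpha_*(m)$, and there are exactly two for every $\alpha>\alpha_*(m)$.
\end{enumerate}
\end{theorem}

By (iv), the conclusion of \cite[Theorem 1.5]{BI} is false for large $\alpha$ in every case in which (A) was not verified in \cite{BI}.

Both theorems come from a classification at fixed frequency. By scaling it is enough to take $\alpha=1$.

\begin{theorem}\label{t:curve}
Let $N\ge1$, $q>2$, $p_2<p<p_q$ and $\alpha=1$.
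\begin{enumerate}
\item For every $\lambda>0$, equation \eqref{eq} has exactly one positive solution $u_\lambda\in X$. It is radial about a point. On radial functions, the linearized operator at $u_\lambda$ has trivial kernel and exactly one negative eigenvalue.
\item For $\lambda=0$ there is exactly one positive solution in $X$ if $N\ge5$ and $p>2^*$, and there is none otherwise. For $\lambda<0$ there is none.
\item The ratio $\|\nabla u_\lambda\|_q^q/\|\nabla u_\lambda\|_2^2$ has a positive derivative with respect to $\lambda>0$. Equivalently, the logarithm of the action $E_1(u_\lambda)+\frac\lambda2\|u_\lambda\|_2^2$ has a positive second derivative with respect to $\log\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
One natural statement is not proved here. We expect that $\lambda\mapsto\|u_\lambda\|_2^2$ has at most one critical point, which would give the exact count for every $\alpha$ and $N$. For $N\ge2$ we obtain the exact count only for $\alpha$ outside a bounded interval. The same question for double power nonlinearities is a conjecture of Lewin and Rota Nodari \cite{LRN}; see \cite{Luo} for its present status. Sign-changing solutions are not considered.
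\end{remark}

Let us compare Theorem \ref{t:curve} with earlier work. Uniqueness at fixed frequency is due to Kwong \cite{Kw} for the Laplacian, and to Serrin and Tang \cite{ST} and Pucci, Zhang and Zhong \cite{PZZ} for a single homogeneous quasilinear operator. Pucci and Serrin \cite{PS} allow nonhomogeneous operators, under a lower bound on the derivative of $F/f$, where $f$ is the nonlinearity and $F$ its primitive. We claim no novelty for uniqueness at fixed frequency in the cases which their criterion covers. For the Laplacian their bound is $1/2^*$, and our nonlinearity violates it whenever $p>2^*$. Uniqueness of ground states for the zero-mass Born--Infeld equation was recently obtained in \cite{LuoBI}.

Uniqueness at fixed frequency does not imply uniqueness at fixed mass. The missing link is Theorem \ref{t:curve} (iii). It is the counterpart of a monotonicity conjectured for the cubic--quintic equation in \cite{KOPV} and addressed in \cite{ZWZ}. For other semilinear results at fixed mass see \cite{Luo,SZ}. We know of no such result for the $(2,q)$-Laplacian.

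The main difficulty is that the effective exponent of the operator depends on $|\nabla u|$, which is not monotone in the radius. We overcome it by comparing the linearized equation with a scaling generator whose exponents vary from point to point (Lemma \ref{l:Theta}). The resulting positive function $\Theta_0$ gives uniqueness. It also gives the maximum principle behind a formula that expresses the derivative in Theorem \ref{t:curve} (iii) as the integral of a positive function (Proposition \ref{p:mono}). Several ingredients are borrowed. The shooting scheme follows \cite{Kw,Mc}, and the Pohozaev function in Lemma \ref{l:Z} is modelled on that of \cite{ST}. Division of the variation by $u'$, in a logarithmic radial variable, is also used in \cite{SZ}. Counting normalized solutions along a curve is the approach of \cite{JZZ,LRN}.

\medskip

Section \ref{s:pre} collects identities for the radial equation. Section \ref{s:uni} proves uniqueness at fixed frequency. In Section \ref{s:curve} we construct the curve of solutions and prove the monotonicity. Section \ref{s:zero} deals with the limit $\lambda\to0$, and Section \ref{s:main} contains the proofs of Theorems \ref{t:min} and \ref{t:count}. Radial symmetry is proved in Appendix \ref{App}.

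\subsubsection*{Notation}

We put $2^*:=2N/(N-2)$ if $N\ge3$ and $2^*:=\infty$ otherwise. For a function $v$ of $r=|x|$ we write
\[
v':=\frac{dv}{dr},\qquad \dot v:=rv',\qquad \ov v(r):=\frac N{r^N}\int_0^rv(t)t^{N-1}\,dt .
\]
Thus $\ov v(r)$ is the mean of $v$ on the ball $B_r$, and $\dot{\ov v}=N(v-\ov v)$. On functions of $\lambda$ alone, a prime denotes $d/d\lambda$. The subscripts in $f_u$ and $a_w$ denote derivatives. The letter $C$ stands for positive constants.

\section{Preliminaries}\label{s:pre}

If $(\lambda,u)$ solves \eqref{eq}, then $v(x):=\alpha^{1/p}u(\alpha^{-1/p}x)$ solves \eqref{eq} with $(\alpha,\lambda)$ replaced by $(1,\alpha^{-2/p}\lambda)$. Moreover
\begin{equation}\label{scale}
\|v\|_2^2=\alpha^{(N+2)/p}\|u\|_2^2,\qquad E_1(v)=\alpha^{N/p}E_\alpha(u).
\end{equation}
From now on $\alpha=1$ unless otherwise stated. For a nontrivial solution $u\in X$ set
\[
A:=\|\nabla u\|_2^2,\quad B:=\|\nabla u\|_q^q,\quad K:=A+B,\quad M:=\|u\|_2^2,\quad P:=\|u\|_p^p,\quad d:=E_1(u)+\frac\lambda2M.
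\]
By \cite[Lemmas A.1 and A.2]{BI} and the proof of the former, $u$ is bounded, is of class $C^2$, and satisfies the Pohozaev identity $d=K/N$. Testing the equation with $u$ gives $P=K+\lambda M$. Eliminating $P$, we find
\begin{equation}\label{zeta}
\zeta:=\frac{\lambda M}{2d}=\zeta_2\frac AK+\zeta_q\frac BK,\qquad
\zeta_j:=\frac{Np}{p-2}\Big(\frac1N+\frac1p-\frac1j\Big),\qquad E_1(u)=(1-\zeta)d.
\end{equation}
Condition \eqref{middle} says exactly that $\zeta_2<1<\zeta_q$. Also, $\zeta_2<0$ if and only if $p>2^*$. Hence $\lambda=0$ is possible only if $N\ge3$ and $p>2^*$.

We turn to the radial equation with $\lambda\ge0$. Set
\[
f(u):=|u|^{p-2}u-\lambda u,\quad F(u):=\int_0^uf,\quad b:=\lambda^{1/(p-2)},\quad a(w):=w+|w|^{q-2}w.
\]
Let $u=u(r;\xi)$ be the solution of
\begin{equation}\label{ode}
u'=-w,\qquad y:=r^{N-1}a(w),\qquad y'=r^{N-1}f(u),\qquad u(0)=\xi>0,\quad w(0)=0.
\end{equation}
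Since $f$ and $a^{-1}$ are $C^1$, the solution is unique and depends on $(\xi,\lambda)$ in a $C^1$ manner. For $w>0$ define
\[
H:=\frac{w^2}2+\frac{q-1}qw^q,\qquad \kappa:=\frac{wa_w}{a},\qquad h:=\frac H{aw},\qquad \nu:=1+\frac1\kappa,\qquad \omega:=wh_w .
\]
Both $\kappa\in(1,q-1)$ and $h\in(\frac12,1-\frac1q)$ are increasing in $w$. We have $wH_w=\kappa aw$ and
\begin{equation}\label{omega}
\omega=\kappa(1-h)-h>0,\qquad\text{that is,}\qquad \nu h=1-\omega/\kappa.
\end{equation}
The energy $I:=H(|w|)+F(u)$ satisfies $\dot I=-(N-1)aw\le0$, so $u$ is defined for all $r$.

We call $u$ \emph{crossing} if it has a first zero $R<\infty$. In that case $w(R)>0$. We call $u$ a \emph{ground state}, and put $R=\infty$, if $u>0$ and $u\to0$ at infinity. When $\lambda=0$, we require in addition that $N\ge3$, $p>2^*$ and $|\nabla u|\in L^2(\RN)$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $u$ is crossing or a ground state, then $\xi>b$ and $w>0$ in $(0,R)$.
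\item If $u>0$ in $[0,\infty)$, then $\lim_{r\to\infty}I\le0$.
\item If $\lambda>0$ and $u$ is a ground state, then $w/u\to\sqrt\lambda$ as $r\to\infty$.
\item Let $N\ge3$, $p>2^*$ and $\lambda\ge0$. A ground state satisfies $y\le C$ and $u\le Cr^{2-N}$, where $C$ depends only on $N,p,q$ and on upper bounds for $\xi$ and $\|\nabla u\|_2$. If $\lambda=0$, then $r^{N-1}w$ and $r^{N-2}u$ have positive limits.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $I\ge0$ on $[0,R)$, so $F(\xi)\ge0$ and $\xi>b$. At a first zero of $w$ in $(0,R)$ we would have $f(u)\le0$, hence $0<u\le b$ and $I=F(u)<0$.

(ii) Suppose that $\lim I>0$. As in (i), $w>0$, so $u$ decreases to some $u_\infty\ge0$. Then $H(w)$ converges, which forces $w\to0$ and $F(u_\infty)>0$. Thus $f(u_\infty)>0$, and \eqref{ode} gives $a(w)\to\infty$, a contradiction.

(iii) Since $w\to0$, the positive function $v=a/u$ satisfies $v'=(1+o(1))v^2-(N-1)v/r-\lambda+o(1)$. It neither vanishes nor blows up, so $v\to\sqrt\lambda$.

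(iv) We use the iteration of \cite[Proposition 7.2]{BI}. The Cauchy--Schwarz inequality gives $u\le Cr^{-\ell}$ with $\ell=(N-2)/2$. For $r\ge1$,
\[
r^{N-1}w\le y\le C+\int_1^rt^{N-1}u^{p-1}\,dt .
\]
If $u\le Cr^{-\ell}$ and $(p-1)\ell<N$, two integrations replace $\ell$ by $(p-1)\ell-2$. If $(p-1)\ell=N$, we first decrease $\ell$ slightly. The gain $(p-2)\ell-2$ is bounded below by a positive constant, because $p>2^*$. After finitely many steps $(p-1)\ell>N$, so $y\le C$ and $u\le Cr^{2-N}$. If $\lambda=0$, then $y$ is increasing, and the last assertion follows.
\end{proof}

Where $u>0$ and $w>0$, we use the variables
\[
s:=\frac{rf(u)}{a},\qquad \sigma:=s-N+1,\qquad n:=N-s=1-\sigma,\qquad z:=\frac{rw}u .
\]
As $r\to0$ we have $s\to N$ and $z\to0$. Equation \eqref{ode} gives
\begin{equation}\label{dots}
\dot a=\sigma a,\quad \dot w=\frac\sigma\kappa w,\quad (aw)^{\cdot}=\nu\sigma aw,\quad \dot H=\sigma aw,\quad \dot h=\frac{\omega\sigma}\kappa,\quad \dot z=z\Big(1+z+\frac\sigma\kappa\Big).
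\end{equation}
Where $u>b$, the function $k:=uf_u/f=1+(p-2)u^{p-2}/(u^{p-2}-\lambda)$ is nondecreasing in $r$, and
\begin{equation}\label{sdot}
\dot f=-kzf,\qquad \dot s=s(n-kz).
\end{equation}
For crossing solutions and ground states,
\begin{equation}\label{npos}
n>0\quad\text{in }(0,R).
\end{equation}
Indeed, $ny=\int_0^rt^Nf_uw\,dt>0$ where $u>b$, and $s\le0$ where $u\le b$.

The radial linearized operator is $L\psi:=-r^{1-N}(r^{N-1}a_w\psi')'-f_u\psi$. The function $\Theta$ in the next lemma is the variation of $I$ at a fixed level of $u$, when $F$ is perturbed in the direction $\varrho$.

\begin{lemma}\label{l:lin}
Let $\varrho=\varrho(u)$ be of class $C^1$ and let $L\psi=\varrho_u$. Where $w>0$, the function
\[
\Theta:=-\kappa a\psi'+\frac{\sigma a}r\psi+\varrho
\qquad\text{satisfies}\qquad
\dot\Theta=-(N-1)\Big(\Theta-\varrho-\frac{a\psi}r\Big).
\]
\end{lemma}

\begin{proof}
Put $v:=-a_w\psi'$, and let $a'=f-(N-1)a/r=\sigma a/r$ be the $r$-derivative of $a(w(r))$. Then $\Theta=wv+a'\psi+\varrho$, and
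\[
w'v+a'\psi'=0,\qquad v'=-\frac{N-1}rv+f_u\psi+\varrho_u,\qquad a''=-f_uw-\frac{N-1}r\Big(a'-\frac ar\Big).
\]
Therefore $\Theta'=wv'+a''\psi-w\varrho_u=-\frac{N-1}r(wv+a'\psi-a\psi/r)$.
\end{proof}

We write $\phi:=\partial u/\partial\xi$, so that $L\phi=0$, $\phi(0)=1$ and $\phi'=O(r)$. Let $\Theta_0$ be the function $\Theta$ for $\psi=\phi$ and $\varrho=0$. Then $\Theta_0(0+)=f(\xi)/N>0$, and
\begin{equation}\label{T0}
\Big(\frac\phi w\Big)'=-\frac{\Theta_0}{\kappa aw},\qquad (r^{N-1}\Theta_0)'=(N-1)r^{N-3}a\phi .
\end{equation}

\section{Uniqueness at fixed frequency}\label{s:uni}

In this section $q>2$, $p>2$ and $\lambda\ge0$ are arbitrary. We begin with a substitute for the monotonicity of $-ru'/u$, on which the semilinear theory relies.

\begin{lemma}\label{l:Z}
Let $N\ge2$ and let $u$ be crossing or a ground state. Then
\[
Z:=h(1+z)+(1-h)\sigma>0\quad\text{at every $r\in(0,R)$ with $u(r)>b$}.
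\]
\end{lemma}

\begin{proof}
We have $Z\to1$ as $r\to0$. Suppose that $r_0$ is the first zero of $Z$ and that $u(r_0)>b$. A subscript $0$ denotes values at $r_0$. Since $h_0>1/2$, we have $\sigma_0<-1$. With $\beta:=1-h_0-1/N$, the equation $Z(r_0)=0$ reads
\begin{equation}\label{Z0}
h_0z_0+(1-h_0)s_0=N\beta.
\end{equation}
In particular $0<\beta<1/2$. Define $\cP:=r^N(H+\beta uf)-N\beta uy$. Then $\cP(0)=0$, and \eqref{Z0} gives
\begin{equation}\label{Pneg}
\cP(r_0)=u_0y_0(h_0z_0+\beta s_0-N\beta)=-\frac{u_0y_0s_0}N<0 .
\end{equation}
From $\dot H=rwf-(N-1)aw$ and $(uy)^\cdot=r^N(uf-aw)$ we obtain
\begin{equation}\label{Pdot}
\dot\cP=r^N\big[N(H-h_0aw)+rwu\,\Gamma\big],\qquad \Gamma:=(1-\beta p)u^{p-2}-(1-2\beta)\lambda .
\end{equation}

\step{Claim 1}{$\int_0^{r_0}(H-h_0aw)r^{N-1}\,dr>0$.}

Since $d(aw)/dH=\nu$ is decreasing, $aw$ is a concave function of $H$. By \eqref{omega},
\[
H-h_0aw\ge(1-h_0\nu_0)(H-H_0)=\frac{\omega_0}{\kappa_0}(H-H_0).
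\]
So it suffices to prove $\ov H>H_0$, where all means are taken on $B_{r_0}$. Integrating $(r^NI)^\cdot=r^N(NI-(N-1)aw)$ and $(y(u-u_0))^\cdot=r^N(f(u-u_0)-aw)$ gives
\[
H_0-\ov H=\ov{F-F_0}-\frac{N-1}N\,\ov{aw},\qquad \ov{aw}=\ov{f\,(u-u_0)}.
\]
The function $f$ is convex on $(0,\infty)$, so $F-F_0\le\frac12(f+f_0)(u-u_0)$. Both $f(u)$ and $u-u_0$ decrease on $(0,r_0)$, and $\ov f=Nf_0/s_0$. Chebyshev's integral inequality therefore gives $f_0\,\ov{u-u_0}\le(s_0/N)\,\ov{aw}$. Consequently,
\[
H_0-\ov H\le\Big(\frac12+\frac{s_0}{2N}-\frac{N-1}N\Big)\ov{aw}=\frac{\sigma_0+1}{2N}\,\ov{aw}<0 .
\]

\step{Claim 2}{$w<w_0$ in $(r_0,R)$.}

On $(0,r_0]$ we have $Z\ge0$, and $(1-h)/h>1/\kappa$ by \eqref{omega}. Hence $1+z+\sigma/\kappa>0$, so $z$ and $kz$ are increasing there. Since $s(0+)=N$ and $s_0<N-2$, at some point of $(0,r_0)$ we have $n>1$ and $\dot s<0$. By \eqref{sdot}, $k_0z_0>1$.

If the claim fails, let $r_1>r_0$ be the first point where $w=w_0$. Then $\sigma(r_1)\ge0$, and in particular $u(r_1)>b$. By \eqref{npos}, $\sigma<1<\kappa$, so $w/r$ is decreasing. Thus $w\ge w_0r/r_1$ and $kz\ge r^2/(r_0r_1)$ on $[r_0,r_1]$. It follows that
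\[
\log\frac{f_0}{f(u(r_1))}=\int_{r_0}^{r_1}kz\,\frac{dr}r\ge\frac12\Big(\frac{r_1}{r_0}-\frac{r_0}{r_1}\Big)\ge\log\frac{r_1}{r_0}.
\]
Since $a(w(r_1))=a_0$, this gives $s(r_1)\le s_0<N-2$, which contradicts $\sigma(r_1)\ge0$.

\step{Claim 3}{Conclusion.}

The function $\Gamma$ is affine in $u^{p-2}$ and is nonpositive at $u=0$. If $\Gamma_0\ge0$, then $\Gamma\ge0$ in $(0,r_0)$. So \eqref{Pdot} and Claim 1 give $\cP(r_0)>0$, contrary to \eqref{Pneg}.

If $\Gamma_0<0$, then $\Gamma\le0$ in $(r_0,R)$, and $h<h_0$ there by Claim 2. So $\cP$ is nonincreasing in $(r_0,R)$. Its limit at $R$ equals $R^NH(w(R))>0$ if $u$ is crossing, and equals $0$ if $u$ is a ground state, by Lemma \ref{l:basic} (iii) and (iv). This again contradicts \eqref{Pneg}.
\end{proof}

\begin{lemma}\label{l:Theta}
Let $u$ be crossing or a ground state. Then $\Theta_0>0$ in $(0,R)$, and also at $R$ if $R<\infty$.
\end{lemma}

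\begin{proof}
If $N=1$, then $\Theta_0\equiv f(\xi)$. Let $N\ge2$ and put $\eta:=\phi/(rw)$ and $g:=\Theta_0/(aw)$. By \eqref{dots} and \eqref{T0},
\begin{equation}\label{sys}
\dot g+(N-1+\nu\sigma)g-(N-1)\eta=0,\qquad \dot\eta+\eta+\frac g\kappa=0 .
\end{equation}
Let $c:=1/(k+1)=(u^{p-2}-\lambda)/(pu^{p-2}-2\lambda)$ where $u>b$, and $c:=0$ where $u\le b$ and $\lambda>0$. For $\lambda=0$ we have $c\equiv1/p$. The function $c$ is continuous, piecewise $C^1$ and nonincreasing in $r$. We compare $(g,\eta)$ with
\[
\wt g:=h+\frac{c\sigma}z,\qquad \wt\eta:=c\Big(1+\frac1z\Big)-(1-h).
\]
Note that
\begin{equation}\label{gZ}
\wt g(1+z)-\wt\eta\sigma=Z .
\end{equation}
If $R<\infty$, all these functions extend continuously to $R$, where $1/z=0$.

Let $\delta_1$ and $\delta_2$ be the left-hand sides in \eqref{sys}, evaluated at $(\wt g,\wt\eta)$. From \eqref{omega}, \eqref{dots} and \eqref{sdot} we have
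\begin{gather*}
\dot h+(N-1+\nu\sigma)h+(N-1)(1-h)=s,\qquad \dot h-(1-h)+\frac h\kappa=-\frac{\omega n}\kappa,\\
\Big(\frac\sigma z\Big)^{\!\cdot}+(N-1+\nu\sigma)\frac\sigma z-(N-1)\Big(1+\frac1z\Big)=-(k+1)s,\qquad
\Big(\frac1z\Big)^{\!\cdot}+1+\frac1z+\frac\sigma{\kappa z}=0,
\end{gather*}
the third identity being valid where $u>b$. Therefore
\[
\delta_1=\begin{cases}\dot c\,\sigma/z&\text{if }u>b,\\ s&\text{if }u<b,\end{cases}
\qquad\delta_2=\dot c\Big(1+\frac1z\Big)-\frac{\omega n}\kappa .
\]

\step{Step 1}{$\wt g>0$.}

We have $\wt g\to\infty$ as $r\to0$, and $\wt g=h$ where $u\le b$. At a first zero of $\wt g$ we would have $u>b$ and $\sigma<0$. Then \eqref{gZ} and Lemma \ref{l:Z} give $\wt\eta>0$. Hence $\dot{\wt g}=(N-1)\wt\eta+\dot c\,\sigma/z>0$, which is impossible at a first zero.

\step{Step 2}{$g>0$.}

By \eqref{gZ},
\[
S:=\wt\eta\delta_1-\wt g\delta_2=
\begin{cases}\wt g\,\omega n/\kappa-\dot c\,Z/z&\text{if }u>b,\\ h\,\omega n/\kappa-(1-h)s&\text{if }u<b.\end{cases}
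\]
Thus $S>0$, by Step 1, \eqref{npos} and Lemma \ref{l:Z}. Put $W:=r^Naw(\wt g\eta-\wt\eta g)$. Using \eqref{sys}, we get
\begin{equation}\label{W}
\dot W=r^Naw(\delta_1\eta-\delta_2g)=\frac{\delta_1}{\wt g}W+r^Naw\,\frac{g}{\wt g}\,S .
\end{equation}
Since $g=\sigma\eta-\kappa\phi'/w$, we can write
\[
\wt g\eta-\wt\eta g=\eta\big[h+(1-h-c)\sigma\big]+\wt\eta\,\frac{\kappa\phi'}w=O(r^{-2})\quad\text{as }r\to0.
\]
So $W=O(r^N)$. Moreover, $\delta_1/\wt g=O(r^2)$ and $g>0$ near $0$. If $r_1$ were a first zero of $g$, then \eqref{W} would give $W(r_1)>0$, and thus $\eta(r_1)>0$. But then $\dot g(r_1)=(N-1)\eta(r_1)>0$, which is impossible.
\end{proof}

For later use, we note that \eqref{W} also gives, when $N\ge2$,
\begin{equation}\label{Wpos}
W>0\ \text{ in }(0,R),\qquad\text{and $W$ is increasing if $\lambda=0$}.
\end{equation}

\begin{lemma}\label{l:inf}
Let $u$ be a ground state. Then $\phi$ has exactly one zero. Moreover:
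\begin{enumerate}
\item if $\lambda>0$, then $\phi<0$, $\phi'<0$ and $\Theta_0\ge w/C$ for all large $r$;
\item if $\lambda=0$, then $\phi$ tends to a negative constant and $r\phi'\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{T0} and Lemma \ref{l:Theta}, $\phi/w$ is strictly decreasing. So $\phi$ has at most one zero.

(i) Put $T:=r^{N-1}\Theta_0$. If $\phi>0$ everywhere, then $T$ is nondecreasing. Since $w$ decays exponentially, \eqref{T0} gives $\phi/w\to-\infty$, which is absurd. Hence $\phi<0$ for large $r$, and $r^{N-1}a_w\phi'$ is eventually decreasing because $f_u<0$. Either $\phi'<0$ for all large $r$, or $\phi'\ge0$ for all large $r$.

In the second case $\phi$ and $\phi'$ are bounded, so $T\to0$. This is impossible if $N=1$. If $N\ge2$, then $a'/a\to-\sqrt\lambda$ and the monotonicity of $|\phi|$ give
\[
T(r)=(N-1)\int_r^\infty t^{N-3}a|\phi|\,dt\le Cr^{N-3}a|\phi|,\qquad\text{that is,}\qquad g\le\frac Cr|\eta| .
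\]
But where $u<b$, \eqref{Wpos} reads $h\eta+(1-h)g>0$, so $g>|\eta|$. This contradiction proves that $\phi'<0$ for large $r$. Finally, $\Theta_0\ge\sigma a\phi/r$ for such $r$, and $\sigma/r\to-\sqrt\lambda$.

(ii) By Lemma \ref{l:basic} (iv), $f_u=O(r^{-4})$ and $a_w\to1$. Hence $L\phi=0$ has solutions $\phi_1,\phi_2$ near infinity with
\[
\phi_1\to1,\qquad r\phi_1'\to0,\qquad \phi_2\sim r^{2-N},\qquad \phi_2'=O(r^{1-N}).
\]
If $\phi$ were a multiple of $\phi_2$, then $\eta,g,\wt\eta,\wt g$ would be bounded at infinity. This would give $W=O(r^{2-N})$, contrary to \eqref{Wpos}. So $\phi$ has a nonzero limit, and the limit is negative since $\phi/w$ decreases.
\end{proof}

\begin{theorem}\label{t:uni}
Let $N\ge1$, $q>2$, $p>2$ and $\lambda\ge0$. Then \eqref{ode} has at most one ground state. If $\lambda>0$, the operator $L$ at a ground state has, in $L^2_{\rm rad}(\RN)$, trivial kernel and exactly one negative eigenvalue.
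\end{theorem}

\begin{proof}
For $\lambda>0$, the essential spectrum of $L$ is $[\lambda,\infty)$. The regular solution $\phi$ of $L\phi=0$ has exactly one zero and is not in $L^2$, by Lemma \ref{l:inf}. So the second assertion follows from Sturm's oscillation theorem.

If $N=1$, then $I\equiv0$, and $\xi$ is the positive zero of $F$. Let $N\ge2$, and let $\cN$ be the open set of all $\xi>0$ for which $u(\cdot\,;\xi)$ is crossing.

\step{Step 1}{$\cN$ is empty or a half-line $(\xi_*,\infty)$.}

For $\xi\in\cN$ put $J(\xi):=I(R(\xi);\xi)>0$. Since $dR/d\xi=\phi/w$, Lemma \ref{l:Theta} gives
\[
\frac{dJ}{d\xi}=\Big[-\kappa a\phi'+f\phi-\frac{N-1}ra\phi\Big]_{r=R}=\Theta_0(R)>0.
\]
Suppose that a component of $\cN$ has a finite right endpoint $\xi_1$. Then $u(\cdot\,;\xi_1)>0$ everywhere, and $R(\xi)\to\infty$ as $\xi\uparrow\xi_1$. As $I$ is nonincreasing in $r$, we get $\limsup_{\xi\uparrow\xi_1}J(\xi)\le I(r;\xi_1)$ for each $r$. By Lemma \ref{l:basic} (ii), this upper limit is nonpositive. This is impossible, because $J$ is positive and increasing. So every component of $\cN$ is unbounded.

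\step{Step 2}{If $u=u(\cdot\,;\xi_0)$ is a ground state, then $\xi\in\cN$ for all $\xi>\xi_0$ close to $\xi_0$.}

Suppose that $\wt u=u(\cdot\,;\xi)$ is positive everywhere. Put $v:=u-\wt u$, so that $v'=\wt w-w$. Since $v<u\to0$, it suffices to show that $v$ stays above a positive constant.

Let $\lambda>0$. Fix $r_1$ so large that $f_u<0$ on $[0,u(r_1)]$, $\phi(r_1)<0$ and $\phi'(r_1)<0$. For $\xi$ close to $\xi_0$ we have $v>0$ and $\wt y>y$ at $r_1$. As long as both inequalities hold, $(\wt y-y)'=r^{N-1}(f(\wt u)-f(u))>0$ and $v'>0$. Hence they hold for all $r\ge r_1$, and $v\ge v(r_1)$.

Let $\lambda=0$ and $\e>0$. By Lemma \ref{l:inf} (ii), for $r_1$ large and then $\xi$ close to $\xi_0$, we have $v_1:=v(r_1)>0$ and $|\wt y-y|(r_1)\le\e r_1^{N-2}v_1$. As long as $|v-v_1|\le v_1/2$, we have
\[
|(\wt y-y)'|\le Cr^{N-5}v_1,\qquad |v'|\le r^{1-N}|\wt y-y|,
\]
with $C$ independent of $r_1$. Two integrations give $|v-v_1|\le(\e+Cr_1^{-2})v_1$. For $\e$ small and $r_1$ large this is less than $v_1/2$. Hence $v\ge v_1/2$ for all $r\ge r_1$.

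\smallskip
By the two steps, every ground state has height $\xi_*$.
\end{proof}

\section{The curve of positive solutions}\label{s:curve}

From now on we assume \eqref{middle}. Every ground state satisfies
\begin{equation}\label{height}
\xi^{(p-2)\zeta_q}\le CP .
\end{equation}
Indeed, \eqref{ode} gives $w^{q-1}\le r\xi^{p-1}$. So $u\ge\xi/2$ as long as $r^q\le2^{1-q}\xi^{q-p}$, and $p+N(q-p)/q=(p-2)\zeta_q$.

\begin{proposition}\label{p:curve}
For every $\lambda>0$ there is a unique ground state $u_\lambda$. It is of class $C^1$ in $\lambda$. The function $\partial_\lambda u_\lambda$ and its $r$-derivative decay exponentially, and
\begin{equation}\label{dprime}
L\,\partial_\lambda u_\lambda=-u_\lambda,\qquad \lambda d'=\zeta d .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of $\lambda>0$ for which a ground state exists. It is nonempty by Theorem \ref{t:BI}, \eqref{scale} and Lemma \ref{l:sym}.

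Fix $\lambda\in\Lambda$ and $0<\delta<\sqrt\lambda$. Let $Y_0$ be the space of continuous maps $[0,\infty)\to\R^2$ with finite norm $\sup e^{\delta r}|\cdot|$. Let $Y_1$ consist of the pairs $(u,v)\in Y_0$ with $(u',v')\in Y_0$ and $v(0)=0$. The map
\[
(u,v,\lambda)\mapsto\Big(u'+a^{-1}(v),\ v'+\frac{N-1}rv-f(u)\Big)
\]
is $C^1$ from $Y_1\times\R$ to $Y_0$, and it vanishes at $(u_\lambda,a(w),\lambda)$. Its derivative in $(u,v)$ at this point differs from
\[
(\psi,\chi)\mapsto\Big(\psi'+\chi,\ \chi'+\frac{N-1}r\chi+\lambda\psi\Big)
\]
by terms of order zero whose coefficients vanish at infinity. These terms define a compact operator. The displayed operator is the first order form of $-\Delta+\lambda$, and it is an isomorphism because $\delta<\sqrt\lambda$. By Theorem \ref{t:uni} and the Fredholm alternative, the derivative is invertible.

The implicit function theorem now gives a local $C^1$ curve of decaying solutions. They are positive on a large ball by continuity. Outside this ball $|u|<b$, so they have no negative minimum, and they cannot touch zero by uniqueness for the Cauchy problem. Thus $\Lambda$ is open. Differentiation gives the first identity in \eqref{dprime}, together with $d'=M/2$, which is the second one.

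Let $\lambda$ tend, within a component of $\Lambda$, to an endpoint $\lambda_1\in(0,\infty)$. Since $0<\zeta<\zeta_q$, the action $d$ stays bounded by \eqref{dprime}. So do $M$, $P$ and, by \eqref{height}, $\xi$. As $\xi>b$, a subsequence of the solutions converges locally uniformly to a nontrivial, nonnegative and nonincreasing solution in $L^2$. This is a ground state, so $\lambda_1\in\Lambda$, a contradiction. Hence $\Lambda=(0,\infty)$.
\end{proof}

From here on $A,B,K,M,P,d,\zeta$ are regarded as functions of $\lambda$.

\begin{proposition}\label{p:mono}
For every $\lambda>0$ we have $(B/K)'>0$. Equivalently, $\zeta'>0$.
\end{proposition}

\begin{proof}
Fix $\lambda$ and write $u=u_\lambda$. Define
\[
\tau:=\frac{P/p-\lambda M/2}{P-\lambda M}<\frac1p,\qquad
\varrho(u):=F(u)-\tau uf(u)=\Big(\frac1p-\tau\Big)u^p-\Big(\frac12-\tau\Big)\lambda u^2 .
\]
Then $\int_{\RN}\varrho(u)\,dx=0$. Let $u^\e$ be the ground state for the potential $F+\e\varrho$. This is the ground state of \eqref{eq} with parameters
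\[
\alpha_\e=1+\e(1-p\tau),\qquad\lambda_\e=\lambda\big(1+\e(1-2\tau)\big).
\]
It is a rescaling of the solution of Proposition \ref{p:curve} with frequency $\lambda_\e\alpha_\e^{-2/p}$. The derivative of this frequency at $\e=0$ is $(1-2/p)\lambda>0$, and the rescaling preserves $B/K$. So it suffices to show that $\partial_\e(B/K)>0$ at $\e=0$. Since
\[
\int_{\RN}H\,dx=\frac K2+\Big(\frac12-\frac1q\Big)B,
\]
we shall prove that $\partial_\e K=0$ and $\partial_\e\int_{\RN}H\,dx>0$. The function $\psi:=\partial_\e u^\e|_{\e=0}$ solves $L\psi=\varrho_u$. Both $\psi$ and $\psi'$ decay exponentially, and $\psi'=O(r)$ at the origin.

\step{Step 1}{A first order system.}

Let $\Theta$ be as in Lemma \ref{l:lin}, and put
\[
D:=\Theta-\frac{N-1}N\ov\varrho,\qquad G:=r^N(\Theta-\ov\varrho)-y\psi,\qquad \Pi:=\frac sN\ov\varrho-\varrho .
\]
Lemma \ref{l:lin} and $\dot{\ov\varrho}=N(\varrho-\ov\varrho)$ give
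\begin{equation}\label{DG}
\dot D=-(N-1)r^{-N}G,\qquad
\dot G=r^N\Big(\Theta-\varrho-\frac{\sigma a}r\psi-a\psi'\Big)=-(1+\kappa)r^Na\psi' .
\end{equation}
In particular $\dot G/\nu=-\kappa r^Na\psi'=r^N(\Theta-\varrho)-\sigma y\psi$. Therefore
\begin{equation}\label{key}
\frac{aw}\nu\Big(\frac G{aw}\Big)^{\!\cdot}=\frac{\dot G}\nu-\sigma G=r^N(n\Theta+\sigma\ov\varrho-\varrho)=r^N(nD+\Pi).
\end{equation}
We have $G=O(r^{N+2})$ at the origin. Since $\int_{\RN}\varrho\,dx=0$, we have $\ov\varrho=O(u^2)$ at infinity. So $G\to0$ exponentially, and $D=o(w)$.

\step{Step 2}{$\Pi>0$.}

Note that
\[
\Pi(r)=f(u(r))\,\frac{\int_{B_r}\varrho\,dx}{\int_{B_r}f\,dx}-\varrho(u(r)).
\]
As $r$ increases, $\varrho$ changes sign once, from positive to negative, at a point where $u>b$. Both $\varrho$ and $f$ have integral zero, so their integrals over each $B_r$ are positive. We also use
\[
\frac\varrho f=u\,\Big(\frac{u^{p-2}/p-\lambda/2}{u^{p-2}-\lambda}-\tau\Big).
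\]
The bracket is increasing in $u$ on $(0,b)$ and on $(b,\infty)$. It is positive on $(0,b)$, and also where $\varrho>0$. So $\varrho/f$ is increasing in $u$ on $(0,b)$ and on $\{u>0:\varrho\ge0\}$.

If $\varrho(u(r))\ge0$, then $\varrho/f$ is larger in $B_r$ than on $\partial B_r$, and $\Pi(r)>0$. If $\varrho(u(r))<0\le f(u(r))$, then $\Pi(r)>0$ trivially. If $f(u(r))<0$, then
\[
\frac{\int_{B_r}\varrho\,dx}{\int_{B_r}f\,dx}=\frac{\int_{\RN\setminus B_r}|\varrho|\,dx}{\int_{\RN\setminus B_r}|f|\,dx}<\frac{|\varrho(u(r))|}{|f(u(r))|},
\]
and again $\Pi(r)>0$.

\step{Step 3}{$D\ge0$.}

Put $G_0:=r^N\Theta_0-y\phi$. The pair $(\Theta_0,G_0)$ satisfies \eqref{DG} and \eqref{key} with $\varrho=\Pi=0$. Hence $V:=(G\Theta_0-G_0D)/(aw)$ satisfies $V(0+)=0$ and
\[
\dot V=\frac{\nu r^N}{aw}\,\Pi\,\Theta_0>0,
\]
by Step 2 and Lemma \ref{l:Theta}. So $V>0$, and
\[
\Big(\frac D{\Theta_0}\Big)^{\!\cdot}=-(N-1)\frac{aw\,V}{r^N\Theta_0^2}\le0 .
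\]
By Lemma \ref{l:inf} (i) and $D=o(w)$, we have $D/\Theta_0\to0$ at infinity. Thus $D\ge0$.

\step{Step 4}{Conclusion.}

We omit the factor $|\partial B_1|$. By \eqref{DG},
\[
\partial_\e K=-\int_0^\infty(1+\kappa)a\psi'r^{N-1}\,dr=G(\infty)-G(0)=0 .
\]
Next, $\partial_\e H=-\kappa a\psi'$, and $1/\nu=h+\omega/(\kappa\nu)$ by \eqref{omega}. Integrating by parts with $\dot h=\omega\sigma/\kappa$ and using \eqref{key}, we obtain
\[
\partial_\e\int_{\RN}H\,dx=\int_0^\infty\frac{\dot G}\nu\,\frac{dr}r
=\int_0^\infty\frac\omega\kappa\Big(\frac{\dot G}\nu-\sigma G\Big)\frac{dr}r
=\int_0^\infty\frac\omega\kappa\,(nD+\Pi)\,r^{N-1}\,dr .
\]
This is positive by \eqref{npos} and Steps 2 and 3.
\end{proof}

\section{The mass at small frequency}\label{s:zero}

\begin{proposition}\label{p:zero}
\begin{enumerate}
\item If $p\le2^*$, then $M\to\infty$ and $B/A\to0$ as $\lambda\to0$.
\item If $p>2^*$, then \eqref{ode} with $\lambda=0$ has a unique ground state $U$. As $\lambda\to0$, $u_\lambda\to U$ in $C^1_{\rm loc}$ and $M\to\|U\|_2^2$. This limit is finite if and only if $N\ge5$.
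\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{dprime}, $d$ is increasing. So $K$, $P$ and, by \eqref{height}, $\xi$ are bounded for $\lambda\le1$.

(i) Put $\gamma_p:=N(p-2)/2$. The Gagliardo--Nirenberg inequality, or Sobolev's inequality if $p=2^*$, gives
\[
P\le CA^{\gamma_p/2}M^{(p-\gamma_p)/2}\le CP^{p/2}\lambda^{-(p-\gamma_p)/2}.
\]
Since $\zeta_2=(p-\gamma_p)/(p-2)$ and $P=(N+2\zeta)d$, we get $d\ge\lambda^{\zeta_2}/C$. On the other hand, \eqref{dprime} and Proposition \ref{p:mono} give $d\le C\lambda^{\zeta(0+)}$ for $\lambda\le1$. Hence $\zeta(0+)\le\zeta_2$, and \eqref{zeta} shows that $B/A\to0$.

If $p<2^*$, then $0<\zeta_2<1$ and $M=2\zeta d/\lambda\ge\lambda^{\zeta_2-1}/C\to\infty$. If $p=2^*$, then $P\ge1/C$ while $B\to0$. The Gagliardo--Nirenberg inequality bounds $P$ by a product of positive powers of $B$ and $M$, so again $M\to\infty$.

(ii) Sobolev's inequality gives $A\le P\le C\xi^{p-2^*}A^{2^*/2}$. So $\xi$ is bounded away from zero. By Lemma \ref{l:basic} (iv), $u_\lambda\le C(1+r)^{2-N}$ uniformly for $\lambda\le1$. Hence every sequence $\lambda\to0$ has a subsequence along which $u_\lambda$ converges in $C^1_{\rm loc}$ to a ground state with $\lambda=0$. The limit is unique by Theorem \ref{t:uni}. Since $r^{N-2}U$ has a positive limit, $U\in L^2$ exactly when $N\ge5$. We conclude by dominated convergence if $N\ge5$, and by Fatou's lemma if $N=3,4$.
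\end{proof}

\begin{proposition}\label{p:dec}
If $N\le4$ or $p\le2^*$, then $M'(\lambda)<0$ for all small $\lambda>0$.
\end{proposition}

\begin{proof}
Let $\cQ_\lambda$ be the quadratic form of $L$ at $u_\lambda$. It suffices to find a radial $\psi\in H^1$ with
\begin{equation}\label{test}
\int_{\RN}u_\lambda\psi\,dx=0,\qquad\cQ_\lambda(\psi)<0.
\end{equation}
Indeed, by \eqref{dprime}, such a $\psi$ is $\cQ_\lambda$-orthogonal to $\partial_\lambda u_\lambda$, and $\cQ_\lambda(\partial_\lambda u_\lambda)=-M'/2$. If $M'\ge0$, then $\cQ_\lambda\le0$ on a two-dimensional space, which contradicts Theorem \ref{t:uni}.

Let $p\le2^*$. Take $\psi=\frac N2u_\lambda+ru_\lambda'$, the generator of the dilations which preserve the mass. With $\gamma_q:=q+N(q-2)/2$, the first two derivatives of the action along these dilations give
\[
A+\frac{\gamma_q}qB-\frac{\gamma_p}pP=0,\qquad
\cQ_\lambda(\psi)=2A+\frac{\gamma_q^2}qB-\frac{\gamma_p^2}pP=(2-\gamma_p)A+\frac{\gamma_q(\gamma_q-\gamma_p)}qB .
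\]
Since $\gamma_p>2$ and $B/A\to0$, \eqref{test} holds for small $\lambda$.

Let $p>2^*$ and $N\in\{3,4\}$, and let $\cQ_0$ be the form at $U$. By Lemma \ref{l:inf}, the solution $\phi$ at $U$ changes sign. So there is a radial $\psi_0\in C_c^\infty(\RN)$ with $\cQ_0(\psi_0)<0$. Fix a radial $\chi\in C_c^\infty(\{1<|x|<2\})$ with $\chi\ge0$ and $\chi\not\equiv0$, and put $\chi_\rho:=\chi(\cdot/\rho)$. For large $\rho$, the supports of $\psi_0$ and $\chi_\rho$ are disjoint, and
\[
\int_{\RN}U\chi_\rho\,dx\ge\frac{\rho^2}C,\qquad\cQ_0(\chi_\rho)\le C\rho^{N-2}.
\]
Choose $t_\lambda$ so that $\psi=\psi_0-t_\lambda\chi_\rho$ is orthogonal to $u_\lambda$. Then $\lim_{\lambda\to0}\cQ_\lambda(\psi)\le\cQ_0(\psi_0)+C\rho^{N-6}$. This is negative for large $\rho$.
\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:curve}]
By Lemma \ref{l:sym}, positive solutions in $X$ have $\lambda\ge0$ and are translates of ground states. Ground states with $\lambda>0$ belong to $X$ by Lemma \ref{l:basic} (iii). So (i) follows from Theorem \ref{t:uni} and Proposition \ref{p:curve}, and (ii) follows from \eqref{zeta} and Proposition \ref{p:zero} (ii). Assertion (iii) is Proposition \ref{p:mono}, since $\zeta$ is the derivative of $\log d$ with respect to $\log\lambda$.
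\end{proof}

If $N\ge5$ and $p>2^*$, put $\Sigma:=[0,\infty)$ and $u_0:=U$. Otherwise put $\Sigma:=(0,\infty)$. In both cases $M$ is continuous on $\Sigma$. By \eqref{scale} and Theorem \ref{t:curve}, the positive solutions of \eqref{eq}--\eqref{mass} correspond bijectively to the roots of
\begin{equation}\label{root}
M(\lambda)=\alpha^{(N+2)/p}m,\qquad\lambda\in\Sigma .
\end{equation}
The solution attached to a root $\lambda$ has multiplier $\alpha^{2/p}\lambda$, and its energy has the sign of $1-\zeta(\lambda)$.

\begin{proof}[Proof of Theorem \ref{t:min}]
The minimizer for $\alpha=\alpha_0(m)$ has zero energy. So there is $\lambda_0>0$ with $\zeta(\lambda_0)=1$ and $M(\lambda_0)=\alpha_0(m)^{(N+2)/p}m$. By Proposition \ref{p:mono}, the energy is nonpositive exactly when $\lambda\ge\lambda_0$. Differentiating $M=2\zeta d/\lambda$ and using \eqref{dprime}, we get
\begin{equation}\label{Mprime}
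\frac{\lambda M'}M=\frac{\lambda\zeta'}\zeta+\zeta-1>0\qquad\text{for }\lambda\ge\lambda_0 .
\end{equation}
Since $\zeta-1$ is bounded below by a positive constant for $\lambda\ge2\lambda_0$, we also have $M\to\infty$. Thus $M$ is an increasing $C^1$ diffeomorphism of $[\lambda_0,\infty)$ onto $[M(\lambda_0),\infty)$. For $\alpha\ge\alpha_0(m)$, \eqref{root} therefore has exactly one root $\lambda\ge\lambda_0$, and this root is a strictly increasing $C^1$ function of $\alpha$. By Theorem \ref{t:BI}, every minimizer is, up to sign, a positive solution with nonpositive energy. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Let $\Sigma_+:=\Sigma\cap[0,\lambda_0)$, the set of frequencies with positive energy. Put
\[
m_*:=\inf_{\Sigma_+}M,\quad m^*:=\sup_{\Sigma_+}M,\qquad
\alpha_*(m):=\Big(\frac{m_*}m\Big)^{p/(N+2)},\quad\alpha^*(m):=\Big(\frac{m^*}m\Big)^{p/(N+2)} .
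\]
By \eqref{Mprime} at $\lambda_0$, we have $m_*<M(\lambda_0)\le m^*$. By Proposition \ref{p:zero}, either $0\in\Sigma$ or $M(0+)=\infty$. So $m_*$ is attained and positive, and $m^*<\infty$ if and only if $N\ge5$ and $p>2^*$. Moreover,
\[
M(\Sigma)=[m_*,\infty),\qquad[m_*,m^*)\subset M(\Sigma_+)\subset[m_*,m^*].
\]
Together with Theorem \ref{t:min}, this proves (i), (ii) and (iv).

In case (iii), $M$ tends to infinity at both ends of $(0,\infty)$. So it takes every value larger than $m_*$ at least twice. By Proposition \ref{p:dec} and \eqref{Mprime}, $M$ is strictly decreasing on some interval $(0,\lambda_1]$ and strictly increasing on $[\lambda_0,\infty)$. So it takes every value larger than $\max_{[\lambda_1,\lambda_0]}M$ exactly twice.

Finally let $N=1$. Then $H(w)=-F(u)$ and $\xi^{p-2}=p\lambda/2$. The substitution $u=\xi t$ gives
\[
M=2\int_0^1\frac{\xi^3t^2}{H^{-1}\big(\xi^p(t^2-t^p)/p\big)}\,dt .
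\]
The function $\log H(w)$ is increasing and strictly convex in $\log w$, so its inverse is strictly concave. Hence the logarithm of the integrand, and therefore the integrand itself, is strictly convex in $\log\xi$. It follows that $M$ is strictly convex in $\log\lambda$. Since $M$ tends to infinity at both ends, (v) follows.
\end{proof}

\appendix
\section{Sign of the frequency and radial symmetry}\label{App}

\begin{lemma}\label{l:sym}
Assume \eqref{middle} and $\alpha=1$. If $u\in X$ is a positive solution of \eqref{eq}, then $\lambda\ge0$ and $u$ is radial about a point and tends to zero at infinity.
\end{lemma}

\begin{proof}
Since $u$ is bounded, the interior gradient estimate of \cite[Theorem 1.7]{Li}, applied on unit balls, shows that $\nabla u$ is bounded. As $u\in L^2$, we get $u\to0$ at infinity. Testing \eqref{eq} with $\varphi^2/u$, where $\varphi\in C_c^\infty(\RN)$, gives
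\[
-\lambda\|\varphi\|_2^2\le\int_{\RN}(1+|\nabla u|^{q-2})|\nabla\varphi|^2\,dx\le C\|\nabla\varphi\|_2^2 .
\]
Dilating $\varphi$ yields $\lambda\ge0$. By \eqref{zeta}, $\lambda>0$ if $N\le2$.

For the symmetry we use moving planes in integral form, as in \cite{Te}. Fix a unit vector $\mathbf e$. Let $\Omega_t:=\{x\cdot\mathbf e>t\}$, let $u^t$ be the reflection of $u$ in $\partial\Omega_t$, and let $v_t:=(u-u^t)_+\mathbf 1_{\Omega_t}\in X$. Put $\ell:=N(p-2)/2>2$ if $N\ge3$, and $\ell:=p$ if $N\le2$. Test the difference of the equations for $u$ and $u^t$ with $v_t$. The monotonicity of $-\Delta_q$ and the inequalities of H\"older and Sobolev give
\[
\|\nabla v_t\|_2^2+\lambda\|v_t\|_2^2\le(p-1)\int_{\RN}u^{p-2}v_t^2\,dx
\le C\|u\|_{L^\ell(\{v_t>0\})}^{p-2}\big(\|\nabla v_t\|_2^2+\lambda\|v_t\|_2^2\big).
\]
Hence $v_t=0$ whenever $\|u\|_{L^\ell(\{v_t>0\})}$ is small. In particular, $v_t=0$ for large $t$.

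Let $t_0:=\inf\{t:v_{t'}=0\text{ for all }t'\ge t\}$. This number is finite because $u>0$ and $u\to0$. In $\Omega_{t_0}$, the nonnegative function $u^{t_0}-u$ solves a linear uniformly elliptic equation in divergence form with bounded coefficients. So it is either positive or identically zero. If it were positive, dominated convergence would give $\|u\|_{L^\ell(\{v_t>0\})}\to0$ as $t\uparrow t_0$, contrary to the definition of $t_0$.

Thus $u$ has a hyperplane of symmetry in every direction. Each of these reflections preserves the compact set of maximum points of $u$, and so it fixes the centre of the smallest ball containing this set. Therefore $u$ is radial about that centre.
\end{proof}

\end{document}
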